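\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\lin}{{\mathrm{lin}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Full rotational symmetry by an extremal argument]
{Full rotational symmetry from finitely many reflections, by an extremal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Gardner, and Gronchi found conditions on finitely many $i$-dimensional subspaces of $\R^n$ under which the unit sphere has no nonempty closed proper subset that is symmetric in all of them. A short and elementary proof of their theorem is given. Its key step, originally carried out with Lie groups and tangent spaces, is reduced to maximizing a linear function on a compact set. The proof yields the stronger conclusion that the closed group generated by the reflections contains $SO(n)$. The same authors' theorems on reflections in lines and on rotations about subspaces follow in a few lines each.
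\end{abstract}

\maketitle

\section{Introduction}

A common way to recognize a ball is to show that it has enough symmetries. In the study of Steiner and other symmetrization processes, for instance, a limit body may be known to be symmetric in finitely many subspaces, and one would like to infer that it is a ball; see \cite{BGG2}. One is thus led to look for subspaces $H_1,\dots,H_k$ of $\R^n$ such that the only nonempty closed subset of $\Sn$ preserved by the reflections in them is $\Sn$ itself.

For hyperplanes, the matter is settled by the work of Eaton and Perlman \cite{EP} and of Burchard, Chambers, and Dranovski \cite[Proposition~4.2]{BCD}. Subspaces of lower dimension $i$ were treated by Bianchi, Gardner, and Gronchi \cite{BGG}, whose main theorem \cite[Theorem~3.8]{BGG} covers $2\le i\le n-2$. They first use three reflections to obtain rotational symmetry in $2i$ of the coordinates, and then bring in the other reflections one at a time. The first stage combines Kronecker's approximation theorem with explicit computations. The second rests on their symmetry extension lemma \cite[Lemma~3.7]{BGG}, which is the hard part. In its proof the closed-subgroup theorem makes an orbit into a smooth manifold, a point is located at which the dimension of the tangent space can be computed, and a connectedness argument finishes the job. Lines are handled separately, by a topological lemma.

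Here we retain the two-stage plan of \cite{BGG}, but both stages, and the case of lines, are derived from one fact, Lemma~\ref{sum}: a closed group that contains the rotation groups of two subspaces with a common unit vector $w$ also contains the rotation group of their sum. To see why, think of $w$ as pointing upward, and take a highest point of an orbit in the sum. No rotation of either subspace can raise this point, so its projections on both subspaces are vertical, and hence it is vertical itself. The symmetry extension lemma, Lemma~\ref{extension}, follows at once, and the main theorem is then proved as Theorem~\ref{main}. Apart from Kronecker's theorem, only linear algebra and compactness are used. Moreover, we identify the closed group generated by the reflections, whereas \cite[Theorem~3.8]{BGG} asserts that it is transitive on $\Sn$. The other principal results of \cite{BGG} are recovered in Theorem~\ref{lines}, Corollary~\ref{count}, and Theorem~\ref{rotations}, and in Section~\ref{problems} we answer one of the two questions posed there.

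No novelty is claimed for the statement of Lemma~\ref{sum}, which is of a familiar type. It is related to the maximality of $SO(n-1)$ among proper closed connected subgroups of $SO(n)$, due to Montgomery and Samelson \cite{MS}. The closest elementary argument we know is the proof of the bridge lemma for unitary groups by Aharonov and Arad \cite[Lemma~4.1]{AA}, who draw on ideas of Aharonov and Ben-Or and of Kitaev. That proof is an iterative approximation, where ours makes a single extremal choice. The device of taking an extremum of a linear function on an orbit is itself classical; Hunt \cite{Hunt} used it to prove that maximal tori are conjugate. Finally, the idea of comparing a subspace with its mirror image in Lemma~\ref{extension}, and the two linear-algebraic facts verified there, come from \cite{BGG}.

\section{Preliminaries}\label{prelim}

We work in $\R^n$, $n\ge 2$, with origin $o$, unit ball $B^n$, unit sphere $\Sn$, and an orthonormal basis $e_1,\dots,e_n$. Subspaces are linear, a {\em plane} is a $2$-dimensional subspace, ${\mathcal G}(n,i)$ is the set of $i$-dimensional subspaces, and $\lin X$ is the span of $X$. The orthogonal projection of $x$ on a subspace $H$ is $x|H$, and the {\em reflection} $R_H$ in $H$ is defined by
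\begin{equation}\label{refl}
x+R_Hx=2(x|H).
\end{equation}
Thus $R_{H^\perp}=-R_H$.

For a subspace $L$, let $SO(L)$ consist of the elements of $SO(n)$ that are the identity on $L^\perp$. When $\dim L\ge 2$, this group is transitive on $\Sn\cap L$. Given a closed subgroup $G$ of $O(n)$, we call $L$ {\em round} (for $G$) if
$$
\dim L\ge 2\quad\text{and}\quad SO(L)\subset G.
$$
If $L$ is round, then so is each plane in $L$, and so is $gL$ for each $g\in G$, because $SO(gL)=g\,SO(L)\,g^{-1}$. The {\em closed group generated} by a subset of $O(n)$ is the smallest closed subgroup containing it. Since the orthogonal maps that preserve a closed set form a closed group, a closed set invariant under the generators is invariant under the closed group they generate.

We need Kronecker's approximation theorem in the following form \cite[Theorem~442]{HW}. If $\pi,\alpha_1,\dots,\alpha_i$ are linearly independent over $\Q$, then the points $(2m\alpha_1,\dots,2m\alpha_i)$, $m\in\N$, are dense in $(\R/2\pi\Z)^i$.

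\section{Full rotational symmetry from reflections}\label{reflections}

We begin with two ways of enlarging a round subspace. In both lemmas, $G$ is an arbitrary closed subgroup of $O(n)$.

\begin{lem}\label{sum}
If $A$ and $B$ are round and $A\cap B\neq\{o\}$, then $A+B$ is round.
\end{lem}

\begin{proof}
Fix a unit vector $w\in A\cap B$. Since $B$ is a sum of planes containing $w$, which can be added to $A$ one at a time, we may assume that $B$ is a plane not contained in $A$. Then $A$ has codimension one in $M=A+B$. The group $\Gamma=G\cap SO(M)$ is compact and contains $SO(A)$ and $SO(B)$.

Take any orbit of $\Gamma$ in $\Sn\cap M$, and choose a point $p$ in it for which $t=p\cdot w$ is largest. Some $\phi\in SO(A)$ takes $p|A$ to $\|p|A\|\,w$, so
$$
\|p|A\|=(\phi p)\cdot w\le t=(p|A)\cdot w.
$$
This forces $t\ge 0$ and $p|A=tw$. In the same way, $p|B=tw$. The vector $p-tw\in M$ is therefore orthogonal to both $A$ and $B$, so $p=tw$, and $t=1$ as $\|p\|=1$. Thus every orbit in $\Sn\cap M$ contains $w$, that is, $\Gamma$ is transitive on $\Sn\cap M$.

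Now let $u\in M$ be a unit vector orthogonal to $A$. Given $\psi\in SO(M)$, choose $\gamma\in\Gamma$ with $\gamma u=\psi u$. Then $\gamma^{-1}\psi$ fixes $u$ and so lies in $SO(A)\subset G$. Hence $\psi\in G$.
\end{proof}

When $G$ is the symmetry group of a closed subset of $\Sn$, the next result gives the symmetry extension lemma of \cite{BGG}.

\begin{lem}\label{extension}
Let $L$ be round, and let $H$ be a subspace with $H\cap L^\perp=\{o\}$ and $\dim H<\dim L$. If $G$ contains $R_H$ or $R_{H^\perp}$, then $H+L$ is round.
\end{lem}

\begin{proof}
In either case $R_HL=R_{H^\perp}L$ is round. The projection $x\mapsto x|H$ maps $L$ onto $H$, since a vector of $H$ orthogonal to its image lies in $L^\perp$. By \eqref{refl}, it follows that $L+R_HL=L+H$. As $\dim H<\dim L$, there is also a nonzero $w\in L$ with $w|H=o$, and then $w=-R_Hw\in L\cap R_HL$. Apply Lemma~\ref{sum} to $L$ and $R_HL$.
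\end{proof}

We can now prove \cite[Theorem~3.8]{BGG}. Subspaces of dimension greater than $n/2$ appear below as the complements $H_j^\perp$. In \cite{BGG} the angles $\alpha_j$ form an increasing sequence in $(0,\pi/2)$, but this is not needed.

\begin{thm}\label{main}
Let $2\le i\le n/2$, let $k\ge 3$, and let $\pi,\alpha_1,\dots,\alpha_i$ be linearly independent over $\Q$. Suppose that $H_1,\dots,H_k\in{\mathcal G}(n,i)$ have the following properties.

\noindent{\rm (i)} With the convention $e_0=e_{2i}$,
\begin{align*}
H_1&=\lin\{e_{2j-1}: 1\le j\le i\},\\
H_2&=\lin\{\cos\alpha_j\,e_{2j-1}+\sin\alpha_j\,e_{2j}: 1\le j\le i\},\\
H_3&=\lin\{\cos\alpha_j\,e_{2j-1}+\sin\alpha_j\,e_{2j-2}: 1\le j\le i\}.
\end{align*}

\noindent{\rm (ii)} $H_1+\dots+H_k=\R^n$.

\noindent{\rm (iii)} $H_{j+1}\cap(H_1+\dots+H_j)^\perp=\{o\}$ whenever $3\le j<k$.

\noindent Let $G$ be the closed group generated either by $R_{H_1},\dots,R_{H_k}$ or by $R_{H_1^\perp},\dots,R_{H_k^\perp}$. Then $SO(n)\subset G$. In particular, $\Sn$ is the only nonempty closed subset of $\Sn$ invariant under the $k$ generating reflections.
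\end{thm}

\begin{proof}
In both cases $G$ contains $T=R_{H_2}R_{H_1}=R_{H_2^\perp}R_{H_1^\perp}$. The subspace $V=\lin\{e_1,\dots,e_{2i}\}$ is the orthogonal sum of the planes $P_j=\lin\{e_{2j-1},e_{2j}\}$, $1\le j\le i$. On $P_j$, the maps $R_{H_1}$ and $R_{H_2}$ are reflections in two lines at angle $\alpha_j$, while on $V^\perp$ both are minus the identity. Thus $T$ rotates each $P_j$ through $2\alpha_j$ and is the identity on $V^\perp$. By Kronecker's theorem, the powers of $T$ are dense in $SO(P_1)\times\dots\times SO(P_i)$, so each $P_j$ is round. The same argument for $R_{H_3}R_{H_1}$ shows that each $\lin\{e_{2j-2},e_{2j-1}\}$ is round. Hence all the planes
$$
\lin\{e_1,e_2\},\ \lin\{e_2,e_3\},\ \dots,\ \lin\{e_{2i-1},e_{2i}\}
$$
are round. Consecutive ones share a line, so their sum $V$ is round by Lemma~\ref{sum}.

Since $\sin\alpha_j\ne0$ for each $j$, we have $V=H_1+H_2+H_3$. Suppose that $L=H_1+\dots+H_j$ is round, where $3\le j<k$. Then $\dim L\ge 2i>\dim H_{j+1}$, so $L+H_{j+1}$ is round by (iii) and Lemma~\ref{extension}. By induction and (ii), $\R^n$ is round, which means that $SO(n)\subset G$. The last assertion holds because $SO(n)$ is transitive on $\Sn$.
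\end{proof}

The case $i=1$ is no different. The following theorem contains both \cite[Theorem~3.2]{BGG}, on lines, and its counterpart for hyperplanes from \cite[Proposition~4.2]{BCD}.

\begin{thm}\label{lines}
Let $H_1,\dots,H_k\in{\mathcal G}(n,1)$ span $\R^n$. Suppose that the angle between $H_1$ and $H_2$ is not in $\pi\Q$, and that the lines do not split into two nonempty families orthogonal to each other. Then the conclusions of Theorem~\ref{main} hold.
\end{thm}

\begin{proof}
As before, Kronecker's theorem applied to $R_{H_2}R_{H_1}$ shows that the plane $H_1+H_2$ is round. If $L=H_1+\dots+H_j$ is round and $2\le j<k$, then one of the remaining lines, say $H_{j+1}$, is not orthogonal to $L$, and $L+H_{j+1}$ is round by Lemma~\ref{extension}. By induction, $\R^n$ is round.
\end{proof}

Explicit choices of the subspaces now give \cite[Corollary~3.9]{BGG}.

\begin{cor}\label{count}
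Let $1\le i\le n-1$ and $d=\min\{i,n-i\}$. Put $k=n$ if $d=1$ and $k=\lceil n/d\rceil+1$ otherwise. Then there are $k$ subspaces in ${\mathcal G}(n,i)$ whose reflections generate a closed group containing $SO(n)$. A closed set invariant under these reflections is a union of spheres centered at $o$, and if it is a convex body, it is a ball centered at $o$.
\end{cor}

\begin{proof}
The second assertion follows from the first. For the first, it is enough to find $H_1,\dots,H_k\in{\mathcal G}(n,d)$ as in Theorem~\ref{main} or Theorem~\ref{lines}, since either these subspaces or their complements have dimension $i$. If $d=1$, take $H_1=\lin\{e_1\}$ and $H_j=\lin\{(\cos 1)e_1+(\sin 1)e_j\}$ for $2\le j\le n$. If $d\ge2$, then $k\ge 3$. Take $H_1,H_2,H_3$ as in Theorem~\ref{main}(i), with $d$ in place of $i$, and let
$$
H_j=\lin\{e_l+e_{(j-2)d+l}:1\le l\le d\},\qquad 4\le j\le k,
$$
where $e_m=o$ for $m>n$. Then $H_1+\dots+H_j=\lin\{e_1,\dots,e_{(j-1)d}\}$ for $3\le j\le k$. This gives (ii), as $(k-1)d\ge n$. It also gives (iii), because for $j\ge 4$ no nonzero vector of $H_j$ is orthogonal to all of $e_1,\dots,e_d$.
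\end{proof}

\begin{rem}
{\em Since $\det R_H=(-1)^{n-\dim H}$, the closed group in each of the last three results is $O(n)$ when the reflecting subspaces have odd codimension, and $SO(n)$ when they have even codimension. The informal statements in \cite{BGG} that the reflections generate $O(n)$ should be read with this proviso, which does not affect the numbered theorems there.}
\end{rem}

\section{Full rotational symmetry from rotations about subspaces}\label{rotationalsymmetry}

The same two lemmas yield \cite[Theorem~4.1]{BGG}. If $\dim H\le n-2$, a set is called {\em rotationally symmetric} about $H$ when it is invariant under $SO(H^\perp)$. The convex body used at the end of the proof is the one in \cite{BGG}.

\begin{thm}\label{rotations}
For subspaces $H_1,\dots,H_k$ with dimensions between $1$ and $n-2$, the following conditions are equivalent.

\noindent{\rm (i)} The subspaces $H_1^\perp,\dots,H_k^\perp$ span $\R^n$ and do not split into two nonempty families orthogonal to each other.

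\noindent{\rm (ii)} Every nonempty closed subset of $\Sn$ that is rotationally symmetric about all the $H_j$ equals $\Sn$.

\noindent{\rm (iii)} Every closed subset of $\R^n$ that is rotationally symmetric about all the $H_j$ is a union of spheres centered at $o$.

\noindent{\rm (iv)} Every convex body that is rotationally symmetric about all the $H_j$ is a ball centered at $o$.
\end{thm}

\begin{proof}
Write $L_j=H_j^\perp$. Assume (i), let $F$ be a closed set rotationally symmetric about all the $H_j$, and let $G=\{g\in O(n):gF=F\}$. Each $L_j$ is round. Moreover, for each line $H\subset L_j$, the reflection $R_{H^\perp}$ preserves every orbit of $SO(L_j)$ and so belongs to $G$. Suppose that $L=L_1+\dots+L_j$ is round, where $1\le j<k$. After renumbering the remaining subspaces, we may assume by (i) that $L_{j+1}$ contains a line $H$ not orthogonal to $L$. Then $L+H$ is round by Lemma~\ref{extension}, and since it shares the line $H$ with $L_{j+1}$, Lemma~\ref{sum} shows that $L+L_{j+1}$ is round. By induction, $SO(n)\subset G$. This proves (iii), of which (ii) and (iv) are special cases.

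If (i) fails, there is a subspace $S$, other than $\{o\}$ and $\R^n$, such that each $L_j$ lies in $S$ or in $S^\perp$. Then $\Sn\cap S$ violates (ii) and (iii), and $(B^n\cap S)+(B^n\cap S^\perp)$ violates (iv).
\end{proof}

\section{Open problems}\label{problems}

Of the two problems in \cite{BGG}, the first, \cite[Problem~5.1]{BGG}, is not resolved here, since Theorems~\ref{main} and~\ref{lines} give only sufficient conditions.

\begin{prob}\label{prob}
Let $1\le i\le n-2$. Characterize the families in ${\mathcal G}(n,i)$ for which no nonempty closed proper subset of $\Sn$ is invariant under all the corresponding reflections.
\end{prob}

The second, \cite[Problem~5.2]{BGG}, asks whether the property in Problem~\ref{prob} passes from $H_1,\dots,H_k$ to $H_1^\perp,\dots,H_k^\perp$. It does. Let $E\subset\Sn$ be an orbit of the closed group generated by the $R_{H_j^\perp}$. The closed set $E\cup(-E)$ is invariant under each $R_{H_j}=-R_{H_j^\perp}$, so it equals $\Sn$. As $\Sn$ is connected, the closed sets $E$ and $-E$ meet. Both are orbits, so $E=-E=\Sn$.

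\end{document}
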